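\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cee}{{\mathbb C}}
\newcommand{\Zee}{{\mathbb Z}}
\newcommand{\See}{{\mathbb S}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fosp}{{\mathfrak{osp}}}
\newcommand{\fspe}{{\mathfrak{spe}}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fsq}{{\mathfrak{sq}}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\tto}{\longrightarrow}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\qet}{qet}
\DeclareMathOperator{\qtr}{qtr}
\newenvironment{stm}[2]{\par\medskip\noindent{\bf #1. #2.}\itshape}{\par\medskip}
\newcommand{\ssec}{\subsection*}

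\begin{document}

\title[Relations for the invariants of Lie superalgebras]{Defining relations for the classical invariants\\ of Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite-dimensional complex superspace and let $\fg$ be one of $\fsl(V)$, $\fosp(V)$, $\fspe(V)$, $\fsq(V)$. Scalar products do not suffice to generate the polynomial $\fg$-invariants of a system of even and odd vectors and covectors. Sergeev found the additional generators, and the relations that involve scalar products only.

We find all the relations, for each of the four series and any number of vectors and covectors. For $\fsl(V)$, and for $\fosp(V)$ and $\fspe(V)$ with $\dim V_\ev\geq 2$, we determine the spaces of minimal generators and of minimal relations. The algebras of invariants of $\fsl(V)$ and $\fspe(V)$ are in general not finitely generated, while for $\fsq(V)$ a single irreducible space of additional generators is enough.
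\end{abstract}

\subjclass{17A70 (Primary) 13A50 (Secondary)}
\keywords{Invariant theory, Lie superalgebras, second fundamental theorem.}

\maketitle

This paper extends the second fundamental theorem of Sergeev \cite{S3} from the subalgebra of scalar products to the whole algebra of invariants. The main results are Theorems 3.2, 4.2, 5.3 and 6.3. The generators are those of \cite{S2, S3}. What is new is the complete list of relations, together with the statements on minimality and finite generation.

Later second fundamental theorems \cite{LZ1, Z, C} also concern the invariants built from scalar products. For $\fosp(V)$, Lehrer and Zhang \cite{LZ2} studied the additional generator, the super Pfaffian, and decomposed the invariants into irreducible modules. They gave a diagrammatic presentation in the purely even case \cite{LZ3} and proposed its extension to $\fosp(V)$ in \cite{LZ4}, where the case $\dim V_\ev=1$ is noted. Theorem 4.2 supplies the relations, in polynomial form, in all dimensions. The super Pl\"ucker relations of \cite{RFL} concern a different algebra, in which minors are inverted.

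\section*{\S 1. Preliminaries}

\ssec{1.1} Let $\dim V=(n|m)$ with $n,m\geq 1$. Until \S 6, $\fg$ is $\fsl(V)$, $\fosp(V)$ (with $m=2r$) or $\fspe(V)$ (with $m=n$), and $G$ is the supergroup $GL(V)$, $OSp(V)$ or $Pe(V)$, respectively. For superspaces $U$ and $W$ set
$$
\fA=S(U\otimes V\oplus V^*\otimes W),\qquad R=\fA^{\fg}.
$$
For $\fosp$ and $\fspe$ the invariant form turns covectors into vectors, so there we take $U=0$.

We regard $\fA$ as the algebra of polynomials in the entries of two generic even supermatrices. The rows of $X$ are the covectors, and the columns of $Y$ are the vectors $v_s$, written with right coordinates. The blocks of $Y$ are $Y_{00},Y_{01},Y_{10},Y_{11}$, and similarly for other matrices. Identities may be checked at points with values in Grassmann algebras. The {\it body} of a function is its reduction modulo the odd coordinates.

Let $\chi$ be the following character of $G$: $\Ber^{-1}$ for $GL(V)$; $\Ber$ for $OSp(V)$; the square root of $\Ber$ that restricts to $\det$ on $GL(V_\ev)$ for $Pe(V)$. Then
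$$
R=\bigoplus_k M_k,\qquad M_k=\{f\in\fA: f(Xg^{-1},gY)=\chi(g)^kf(X,Y)\},
$$
where $k\in\Zee$, except that $k\in\Zee/2$ for $\fosp$.

\ssec{1.2} A {\it shape} is a Young diagram, or a pair of diagrams in the case of $\fsl$. The corresponding module $W^\lambda$, or $U^{\lambda^1}\otimes W^{\lambda^2}$, is denoted by $\See_\lambda$. We disregard changes of parity when naming modules. A shape is {\it admissible} if each of its diagrams satisfies $\lambda_{n+1}\leq m$. By the duality of \cite{S1, BR},
$$
S(U\otimes V)=\bigoplus U^\lambda\otimes V^\lambda,\qquad
S(V^*\otimes W)=\bigoplus V^{*\lambda}\otimes W^\lambda,\eqno{(1.1)}
$$
with both sums over admissible diagrams.

The spaces considered below are {\it natural}: they have the form $N=\bigoplus N_\lambda\otimes\See_\lambda$ with $N_\lambda$ independent of $U$ and $W$, and the maps between them are induced by maps of the $N_\lambda$. A statement about their kernels and images therefore holds for all $U,W$ once it holds for even $U,W$ of infinite dimension.

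Denote by $N^\times$ the sum of the components of $N$ of inadmissible shape, and by $N^\circ$ the value of $N$ when $W$ (and $U$, for $\fsl$) has dimension $(n|m)$. The module $\See_\lambda^\circ$ is nonzero exactly for admissible $\lambda$, and these modules are irreducible and pairwise nonisomorphic. So the submodule generated by $h\in N^\circ$ is the value of a unique natural subspace of $N$ having only admissible components. We call this subspace the space of {\it polarizations} of $h$. A natural map that kills $h$ kills its polarizations, and by (1.1) every natural map $N\to\fA$ kills $N^\times$.

Let $E$ be $U\otimes W$, $S^2(W)$ or $\Pi S^2(W)$, respectively. Then $P=S(E)$ is the free supercommutative algebra on the symbols of the scalar products.

\begin{stm}{1.3}{Theorem} {\em (\cite[2.1, 2.2, 4.3, 4.5, 6.2, 6.3.2]{S3}; see also \cite{DLZ, LZ1, C}.)} The map $P\to M_0$ is surjective. Its kernel is generated by the irreducible component $L_0\subset P$ of shape
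$$
\bigl((m+1)^{n+1},(m+1)^{n+1}\bigr),\qquad (m+2)^{n+1},\qquad (n+2)^{n+1},
$$
respectively. In particular, $P^\circ=M_0^\circ$.
\end{stm}

\ssec{1.4} Let $\alpha$ and $\beta$ be partitions with at most $n$ and $m$ parts. Denote by $[\alpha,\beta]$ the rectangle with $n$ rows and $m$ columns, with $\alpha$ attached on the right and the transpose of $\beta$ attached below. We write $\alpha+i$ for the result of adding $i$ to all $n$ parts of $\alpha$, similarly $\beta+j$, and $[i,j]=[\emptyset+i,\emptyset+j]$.

Write $\fgl(V)=\fgl_-\oplus\fgl_0\oplus\fgl_+$ for the usual grading. The module $V^{[\alpha,\beta]}$ is typical \cite{BR, CW}. It is freely generated over $\Lambda(\fgl_-)$ by $V_\ev^{\alpha+m}\otimes V_\od^{\beta}$, and over $\Lambda(\fgl_+)$ by $V_\ev^{\alpha}\otimes V_\od^{\beta+n}$, where $V_\od$ is treated as an ordinary space. In particular, $\dim V^{[i,j]}=2^{nm}$.

For $i,j\geq0$ and a block triangular supermatrix $\pi$ of size $(n|m)$ set
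$$
\psi_+(\pi)=(\det\pi_{00})^{i+m}(\det\pi_{11})^{j},\qquad
\psi_-(\pi)=(\det\pi_{00})^{i}(\det\pi_{11})^{j+n}.
$$
Let $B_+$ and $B_-$ be the upper and lower block triangular subgroups. A function has {\it type $(i,j)^\pm$ in $Y$} if $f(Y\pi)=\psi_\pm(\pi)f(Y)$ for $\pi\in B_\pm$. It has {\it type $(i,j)^\pm$ in $X$} if $f(\pi X)=\psi_\pm(\pi)f(X)$ for $\pi\in B_\mp$.

\begin{stm}{1.5}{Lemma}
{\em a)} A regular function of invertible $Y$ of type $(i,j)^\pm$ is a polynomial. It lies in the $\fgl(W)$-isotypic component of shape $[i,j]$, and is a highest vector for the sign $+$ and a lowest vector for the sign $-$. The same holds for functions of $X$, and for functions of $(X,Y)$ having a type in each variable.

{\em b) (Cf. \cite[Lemma 3.2]{S3}.)} The module $\See_\lambda^\circ\otimes\See_\mu^\circ$ is generated by $u_+\otimes u_-$, where $u_+$ is a highest and $u_-$ a lowest vector for one and the same Borel subalgebra.

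{\em c)} Every nonzero $\fgl(U)\oplus\fgl(W)$-submodule of $\fA^\circ$ contains an even element with nonzero body.
\end{stm}

\begin{proof} a) A function of type $(i,j)^+$ in $Y$ is determined by its restriction to the lower block unitriangular matrices, which depend on $nm$ odd coordinates. Such functions thus form a space of dimension at most $2^{nm}$. If $w\in W^{[i,j]}$ is the highest vector, the polynomials in $V^{*[i,j]}\otimes w$ have this type, and they already form a space of dimension $2^{nm}$. The other types are treated in the same way. For two variables take the tensor product.

b) Applying the raising operators gives $u_+\otimes\See_\mu^\circ$. The set of $u$ for which $u\otimes\See_\mu^\circ$ lies in a given submodule is itself a submodule, so here it is all of $\See_\lambda^\circ$.

c) The vector fields by which the Lie superalgebra acts span the tangent space at the point $X=Y=1$. If the Taylor series of $f\neq0$ at this point starts in order $s$, a suitable product of $s$ of these fields takes $f$ to a function that does not vanish there.
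\end{proof}

\ssec{1.6} Let $U,W$ be even of infinite dimension. Set $\hat E=U\otimes W$ for $\fsl$ and $\hat E=W\otimes W$ otherwise, so that $E$ is a quotient of $\hat E$. For shapes $\rho\subset\mu$ consider
$$
H=\Hom(\See_\rho\otimes\hat E\otimes\hat E,\ \See_\mu)=\bigoplus_\nu H_\nu .
$$
Here $H_\nu$ consists of the equivariant maps that factor through the $\nu$-isotypic part of $\See_\rho\otimes\hat E$. We write $w_\nu$ for the components of $w\in H$.

The space $H$ is the skew Specht module of shape $\mu/\rho$ over $\fS_4$; for $\fsl$ it is the product of two such modules over $\fS_2\times\fS_2$. Recall Young's form of such a module \cite{OV}. It has a basis $v_T$ indexed by the standard tableaux, and $H_\nu$ is spanned by the tableaux in which $\nu/\rho$ is filled first. Let $x_i(T)$ be the content (column minus row) of the box containing $i$. The transposition $s_i=(i,i+1)$ acts by
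$$
s_iv_T=\bigl(x_{i+1}(T)-x_i(T)\bigr)^{-1}v_T+\mathrm{const}\cdot v_{s_iT}.\eqno{(1.2)}
$$
The second term is absent if the boxes containing $i$ and $i+1$ share a side, and is nonzero otherwise. The operators $x_iv_T=x_i(T)v_T$ satisfy $x_{i+1}=s_ix_is_i+s_i$, and $s_i$ commutes with $x_j$ for $j\neq i,i+1$.

Let $\sigma$ interchange the two factors $\hat E$. Call $w\in H$ {\it symmetric} if it factors through $\See_\rho\otimes S^2(E)$. For $\fsl$ this means $\sigma w=w$. For $\fosp$ it means $s_1w=s_3w=\sigma w=w$, and for $\fspe$ it means $s_1w=s_3w=-\sigma w=w$.

\begin{stm}{1.7}{Lemma} Suppose that $H_\nu$ contains a symmetric vector $w\neq0$.

{\em a)} There is no intermediate shape $\nu'$ with $\nu\cap\nu'=\rho$ and $\nu\cup\nu'=\mu$.

{\em b)} For $\fsl$, the two diagrams of $\mu/\rho$ are both horizontal dominoes or both vertical dominoes.

{\em c)} For $\fosp$, if $\nu/\rho$ is a horizontal domino, then $\mu/\rho$ is a row of four boxes or a $2\times2$ square.

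{\em d)} For $\fspe$, the sums of the contents of $\nu/\rho$ and of $\mu/\nu$ are equal, and $\mu/\nu$ is not a vertical domino.
\end{stm}

\begin{proof} For $\fsl$ the space $H_\nu$ is spanned by one vector $v_T\otimes v_{T'}$, and $\sigma=s_1\otimes s_1$. So $v_T$ and $v_{T'}$ are eigenvectors of $s_1$ with the same eigenvalue. This gives b), and also a) for $\fsl$. In the other cases $\sigma=(13)(24)=s_2s_1s_3s_2$.

a) If $\nu'$ exists, no box of $\nu/\rho$ shares a side with a box of $\nu'/\rho$. For $v_T\in H_\nu$, expand $\sigma v_T$ by (1.2). The only term lying in $H_{\nu'}$ is the one in which all four transpositions move the tableau, and it is a nonzero multiple of $v_{\sigma T}$. Thus $(\sigma w)_{\nu'}\neq0$, contrary to $\sigma w=\pm w$.

c) The group $D=\langle s_1,s_3,\sigma\rangle$ fixes $w$ and is transitive on $\{1,2,3,4\}$. Hence $N=\Cee[\fS_4]w$ equals $\Cee[\langle s_2,s_3\rangle]w$. Since $w$ is an eigenvector of $x_1$, this operator is scalar on $N$. It follows that $N$ is stable under all the $x_i$. The $x_i$ separate the standard tableaux, and the moves in (1.2) connect them, so $N=H$. Therefore $1$ occupies the same box in all standard tableaux. This means that $\mu/\rho$ is a translate of a Young diagram, and $H$ is the corresponding Specht module. Finally, the trivial representation of $D$ induces $(4)\oplus(2,2)$.

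d) The operators $x_i-\sum_{j<i}(ji)$ are permuted under conjugation by $\fS_4$. This gives
$$
x_3+x_4=\sigma(x_1+x_2)\sigma+\sum_{i<j}(ij)-s_1-s_3.
$$
The character by which $D$ acts on $w$ induces the irreducible representation $(3,1)$, on which $\sum(ij)=2$. So the eigenvalues of $x_1+x_2$ and $x_3+x_4$ on $w$ coincide. The last assertion follows from $s_3w=w$.
\end{proof}

\section*{\S 2. The modules of relative invariants}

We shall see in \S\S 3--5 that for $k\neq0$
$$
M_k=\bigoplus_{\lambda\in\Sigma_k}\See_\lambda,\eqno{(2.1)}
$$
where $\Sigma_k$ has the following structure. It contains a smallest shape $\lambda_k$. The other shapes are obtained from $\lambda_k$ by attaching {\it bricks}. These are pairwise disjoint sets of two boxes, indexed by a fixed partially ordered set, and the sets of bricks that occur are its finite order ideals. In particular, $\Sigma_k$ is closed under unions and intersections. The number of bricks in a shape is its {\it level}.

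In this section we assume (2.1). For $k\neq0$ set
$$
F_k=\See_{\lambda_k}\subset M_k,\qquad L_k=\Ker(E\otimes F_k\to M_k).
$$
We write $\rho\to\nu$ if $\rho,\nu\in\Sigma_k$ and $\nu/\rho$ is one brick.

\begin{stm}{2.1}{Lemma} If $\rho\to\nu$, then $\See_\nu\subset E\cdot\See_\rho$ in $M_k$. In particular, $M_k=P\cdot F_k$.
\end{stm}

\begin{proof} Call the step $\rho\to\nu$ {\it good} if the inclusion holds. By Pieri's rule, $\See_\mu$ lies in $N=P\cdot F_k$ if and only if a chain of good steps leads from $\lambda_k$ to $\mu$.

Consider two different chains $\rho\to\nu\to\mu$ and $\rho\to\nu'\to\mu$. Multiplication followed by projection to $\See_\mu$ is a symmetric vector $w=w_\nu+w_{\nu'}\in H$. The component $w_\nu$ is nonzero exactly when both steps through $\nu$ are good, and similarly for $\nu'$. By Lemma 1.7 a), if one of the two chains is good, so is the other. Any two chains from $\lambda_k$ to $\mu$ are linear extensions of the same partially ordered set, so they are connected by such exchanges. Hence, if one of them is good, all are.

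It follows that the set of shapes of $N$ is closed under passing to smaller elements of $\Sigma_k$. The sum $N'$ of the remaining components of $M_k$ is therefore a $P$-submodule. Suppose $N'\neq0$. By Lemma 1.5 c) there are $f\in N^\circ$, $f'\in N'^\circ$ and $h\in M_{-k}^\circ$ with nonzero bodies. Since $fh$ and $f'h$ belong to $M_0^\circ=P^\circ$, the nonzero element $(f'h)f=(fh)f'$ lies in both $N^\circ$ and $N'^\circ$. This is impossible. So $N=M_k$, and all steps are good.
\end{proof}

The next lemma is a criterion for the relations of $M_k$ to be linear. (The syzygies of the analogous ideals of $S(U\otimes W)$, generated by one rectangular component, were computed in \cite{RW} by other methods.)

\begin{stm}{2.2}{Lemma} Let $k\neq0$ and assume the following.

$(*)$ If $\nu\in\Sigma_k$, $\nu\neq\lambda_k$, and a shape $\mu\notin\Sigma_k$ occurs in $\See_\nu\otimes E$, then there is a step $\rho\to\nu$ for which $H_\nu$ contains no nonzero symmetric vector.

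Then $M_k=(P\otimes F_k)/P\cdot L_k$.
\end{stm}

\begin{proof} Let $N$ be the module on the right, graded by level. The map $N\to M_k$ is surjective, and is bijective on levels $0$ and $1$. Suppose it is bijective up to level $h\geq1$. We must show that the multiplicity of $\See_\mu$ in $N_{h+1}$ is $0$ for $\mu\notin\Sigma_k$ and at most $1$ for $\mu\in\Sigma_k$.

Let $\phi:N_{h+1}\to\See_\mu$ be a nonzero equivariant map. Call a shape $\nu$ of level $h$ {\it active} if $\phi(E\cdot\See_\nu)\neq0$. Some $\nu$ is active. For $\rho$ of level $h-1$ the composition
$$
w:\See_\rho\otimes\hat E\otimes\hat E\tto N_{h+1}\tto\See_\mu
$$
is symmetric. By Lemma 2.1 and the inductive hypothesis, its nonzero components correspond exactly to the active shapes containing $\rho$.

Let $\mu\notin\Sigma_k$. Take an active $\nu$ and choose $\rho$ as in $(*)$. A second active shape $\nu'\supset\rho$ would give $\mu=\nu\cup\nu'\in\Sigma_k$. So $w=w_\nu\neq0$, which contradicts $(*)$.

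Let $\mu\in\Sigma_k$, and fix a step $\nu_0\to\mu$. If $\nu_0$ is not active, take an active $\nu$ and put $\rho=\nu\cap\nu_0$. Again $w=w_\nu\neq0$, and this contradicts Lemma 1.7 a). Thus $\Hom(N_{h+1},\See_\mu)$ embeds in $\Hom(E\otimes\See_{\nu_0},\See_\mu)$, which has dimension at most $1$ by Pieri's rule.
\end{proof}

\ssec{2.3} Set $F_0=\Cee$ and
$$
F=\bigoplus_{k\neq0}F_k,\qquad \tilde R=P\otimes S(F),\qquad I=\Ker(\tilde R\to R).
$$
Let $\fm\subset\tilde R$ be the ideal generated by $E\oplus F$. The map $\tilde R\to R$ is surjective by Lemma 2.1; this recovers the first fundamental theorem of \cite{S2, S3}. The space of generators $E\oplus F$ is {\it minimal} if $I\subset\fm^2$, and then $I/\fm I$ is the space of {\it minimal relations}. The symbol $\deg$ refers to the degree in $\fA$, so $\deg E=2$.

\begin{stm}{2.4}{Theorem} Let $(*)$ hold for all $k\neq0$. Suppose that $f_k^\pm\in F_k^\circ$ and homogeneous $\Phi_{kl}\in(P\otimes F_{k+l})^\circ$ are given for $k,l\neq0$, such that $f_k^+\otimes f_l^-$ generates $F_k^\circ\otimes F_l^\circ$ and $f_k^+f_l^-=\Phi_{kl}$ in $R^\circ$.

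{\em a)} The ideal $I$ is generated by all the $L_k$ (including $L_0$), by $S^2(F)^\times$, and by the polarizations of the elements $f_k^+f_l^--\Phi_{kl}$.

{\em b)} Suppose also that all $\Phi_{kl}$ lie in $\fm^2$, and that $\deg F_k+\deg F_{-k}+2>\deg L_0$ for all $k\neq0$. Then $E\oplus F$ is minimal, and $I/\fm I\simeq\bigoplus_kL_k\oplus S^2(F)$.
\end{stm}

\begin{proof} a) All the listed elements lie in $I$. Put $\tilde M=\bigoplus_kP\otimes F_k$. The last two families span a subspace of $S^2(F)\oplus\tilde M$. It projects onto $S^2(F)$, because the polarizations of the $f_k^+f_l^-$ span the admissible part of $S^2(F)$. By complete reducibility it contains a natural subspace $C$, graded by degree and by $k$, which projects onto $S^2(F)$ bijectively. Induction on the number of factors from $F$ gives $\tilde R=\tilde M+\tilde RC$. By Theorem 1.3 and Lemma 2.2, $I\cap\tilde M=\sum P\cdot L_k$. So $I$ is generated by $\bigoplus L_k\oplus C$.

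b) These generators lie in $\fm^2$, so $I\subset\fm^2$. Suppose $u_0+u+v\in\fm I\subset\fm^3$, where $u_0\in L_0$, $u\in\bigoplus_{k\neq0}L_k$ and $v\in C$. Taking the component in $S^2(F)$ gives $v=0$. Taking then the component in $E\otimes F$ gives $u=0$. Now apply the homomorphism $\tilde R\to P$ that kills $F$. It fixes $u_0$. It maps $I$ into an ideal generated by $L_0$ and by elements of the degrees $\deg F_k+\deg F_{-k}$. So it maps $\fm I$ into degrees greater than $\deg L_0$, and $u_0=0$.
\end{proof}

The relations $S^2(F)^\times$ are the analogs of the Pl\"ucker relations.

\section*{\S 3. The invariants of $\fsl(V)$}

For $k\in\Zee$ put $k_+=\max(k,0)$ and $k_-=\max(-k,0)$. By (1.1), the shape $(\lambda,\mu)$ occurs in $M_k$ if and only if $V^\lambda\simeq V^\mu\otimes\Ber^k$, and then it occurs once. The highest weight of $V^\lambda$ is
$$
(\lambda_1,\dots,\lambda_n\,|\,(\lambda_1'-n)_+,\dots,(\lambda'_m-n)_+).
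$$
For $k\neq0$, comparison of highest weights (cf. \cite[Lemmas 4.1, 4.2]{S2}) gives (2.1) with
$$
\Sigma_k=\bigl\{\bigl([\alpha+k_+,\beta+k_-],\ [\alpha+k_-,\beta+k_+]\bigr)\bigr\}.
$$
A brick consists of the two copies of one box of $\alpha$ or $\beta$. Thus, for $k>0$,
$$
F_k=U^{(m+k)^n}\otimes W^{m^{n+k}},\qquad F_{-k}=U^{m^{n+k}}\otimes W^{(m+k)^n}.
$$
A box can be added to a rectangle in the first row or in a new row, so $E\otimes F_k$ has four components. The space $L_k$ is the sum of the two in which one diagram receives its box in the first row and the other in a new row.

\ssec{3.1} Let $\dim U=\dim W=(n|m)$, and write the matrix of scalar products as
$$
XY=\begin{pmatrix}a&b\\ c&d\end{pmatrix}.
$$
Let $\delta(b)$ and $\delta(c)$ be the products, in a fixed order, of all entries of the odd blocks. Set
$$
\Delta=\det a\,\det d,\qquad t_1=\Ber X\cdot\det d,\qquad t_{-1}=\Delta/t_1,\qquad t_k=t_1^{k_+}t_{-1}^{k_-},
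$$
$$
f_k^+=\delta(b)\,t_k,\qquad f_k^-=\delta(c)\,t_k .
$$

\begin{stm}{3.2}{Theorem} For $k\neq0$ the functions $f_k^\pm$ are polynomials and lie in $F_k^\circ$. For all $U$ and $W$, the ideal of relations between the scalar products and the elements of the $F_k$ is generated by

{\em i)} $L_0$;

{\em ii)} the spaces $L_k$, $k\neq0$, described above;

{\em iii)} $S^2(F)^\times$;

{\em iv)} the polarizations of the relations
$$
f_k^+f_l^-=\Delta^{(|k|+|l|-|k+l|)/2}\,f_{k+l}^+\,\delta(c),\qquad k,l\neq0 .\eqno{(3.1)}
$$
The generators are minimal, and $I/\fm I\simeq\bigoplus_{k\in\Zee}L_k\oplus S^2(F)$.
\end{stm}

\begin{proof} Substitute $\pi X$ and $Y\pi'$ for $X$ and $Y$, where $\pi,\pi'\in B_-$. Then $b$ becomes $\pi_{00}b\pi'_{11}$, so $\delta(b)$ is multiplied by $(\det\pi_{00})^m(\det\pi'_{11})^n$. Modulo the entries of $b$, the blocks $a$ and $d$ become $\pi_{00}a\pi'_{00}$ and $\pi_{11}d\pi'_{11}$. So, modulo these entries, $t_1$ and $t_{-1}$ are multiplied by $\det\pi_{00}\det\pi'_{11}$ and $\det\pi_{11}\det\pi'_{00}$. Since $\delta(b)$ annihilates the entries of $b$, the function $f_k^+$ has type $(k_+,k_-)^+$ in $X$ and type $(k_-,k_+)^-$ in $Y$. The same computation with $B_+$ and $c$ shows that $f_k^-$ has these types with both signs reversed.

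Both functions transform under $G$ by $\chi^k$. By Lemma 1.5, they lie in $F_k^\circ$, and $f_k^+\otimes f_l^-$ generates $F_k^\circ\otimes F_l^\circ$ (take the opposite Borel subalgebra in $\fgl(W)$). Identity (3.1) follows from $t_1t_{-1}=\Delta$. Note that $f_0^+=\delta(b)\in P^\circ$.

Let us check $(*)$. By symmetry we may take $k>0$. Choose any step $\rho\to\nu$ and suppose that $H_\nu$ contains a nonzero symmetric vector. By Lemma 1.7 b), the two boxes of $\mu/\nu$ lie both immediately to the right of, or both immediately below, the boxes of the brick $\nu/\rho$. Then $\mu\in\Sigma_k$, with two possible exceptions.

The first is that the brick comes from row $n$ of $\alpha$ and the new boxes lie below it. Then the first diagram of $\nu$ receives a box in row $n+1$ and in a column with number at least $m+k+1\geq m+2$. This is impossible, since that row has at most $m$ boxes in $\nu$. The second is that the brick comes from $\beta$, lies in column $m$, and the new boxes lie to its right. Then the second diagram receives a box in column $m+1$ and in a row with number at least $n+k+1\geq n+2$. This too is impossible, since that column has at most $n$ boxes in $\nu$. So $(*)$ holds.

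The right side of (3.1) lies in $\fm^2$, and
$$
\deg F_k+\deg F_{-k}+2\geq4nm+2n+2m+2>2(n+1)(m+1)=\deg L_0 .
$$
It remains to apply Theorem 2.4.
\end{proof}

\begin{stm}{3.3}{Corollary} The algebra $\fA^{\fsl(V)}$ fails to be finitely generated if and only if either $\dim U_\ev\geq n$ and $\dim W_\od\geq m$, or $\dim U_\od\geq m$ and $\dim W_\ev\geq n$.
\end{stm}

\begin{proof} These are the conditions for $F_k$ to be nonzero for infinitely many positive, respectively negative, $k$.
\end{proof}

\section*{\S 4. The invariants of $\fosp(V)$}

Let $m=2r$. By \cite[proof of Theorem 5.2]{S3} and \cite{LZ2}, the module $M_1$ is the multiplicity-free sum of the $W^\lambda$ for which $\lambda_1,\dots,\lambda_n$ are odd and greater than $m$, while the other parts are even and at most $m$. This has the form (2.1), with horizontal dominoes as bricks. The space $F=F_1=W^{(m+1)^n}$ is the space of super Pfaffians. By Pieri's rule $E\otimes F$ has three components, and the one that does not occur in $M_1$ is
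$$
L_1=W^{(m+2,\,(m+1)^{n-1},\,1)} .
$$

\ssec{4.1} Here and in \S 5 the scalar product of $v=\sum e_iy_i$ and $v'=\sum e_jy'_j$ is
$$
(v,v')=\sum(-1)^{p(y_i)p(e_j)}(e_i,e_j)\,y_iy'_j,
$$
where $p$ denotes parity. It is right linear in $v'$. We take an orthonormal basis in $V_\ev$ and a symplectic basis in $V_\od$. For $\dim W=(n|m)$ set
$$
a_{ij}=(v_i,v_j),\quad b_{ij}=(v_i,v_{\bar j}),\quad c_{ij}=(v_{\bar i},v_j),\quad d_{ij}=(v_{\bar i},v_{\bar j}).
$$
Normalize the Pfaffian so that $\Pf d$ has body $\det Y_{11}$. Let $t$ be the square root of $\det a$ with body $\det Y_{00}$. It is a regular function of invertible $Y$, given by a terminating binomial series. Set
$$
f^+=t^{m+1},\qquad f^-=\Ber Y\cdot(\Pf d)^{n+1}.
$$
The first of these is the invariant $\Omega$ of \cite{S2, LZ2}.

\begin{stm}{4.2}{Theorem} The functions $f^\pm$ lie in $F^\circ$, and
$$
\Phi=(\det a)^{r+1}(\Pf d)^n\det\bigl(1-a^{-1}bd^{-1}c\bigr)^{1/2},
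$$
where the root has body $1$, is a polynomial in the scalar products. For all $W$, the ideal of relations between the scalar products and the super Pfaffians is generated by

{\em i)} $L_0$;\quad {\em ii)} $L_1$;\quad {\em iii)} $S^2(F)^\times$;

{\em iv)} the polarizations of the relation $f^+f^-=\Phi$.

\noindent If $n\geq2$, the generators are minimal and $I/\fm I\simeq L_0\oplus L_1\oplus S^2(F)$.
\end{stm}

\begin{proof} We have $t(gY)=\chi(g)t(Y)$, since the two sides have equal squares and equal bodies. So both $f^\pm$ transform by $\chi$. Under $Y\mapsto Y\pi$ the block $a$ becomes $\pi_{00}^ta\pi_{00}$ if $\pi\in B_+$, and $d$ becomes $\pi_{11}^td\pi_{11}$ if $\pi\in B_-$. Hence $f^\pm$ has type $(1,0)^\pm$. By Lemma 1.5, $f^\pm\in F^\circ$ and $f^+\otimes f^-$ generates $F^\circ\otimes F^\circ$.

Replace each $v_i$ by $v_i-\sum_jv_{\bar j}(d^{-1}c)_{ji}$. This does not change $\Ber Y$, and the Gram matrix becomes $\diag(a-bd^{-1}c,\,d)$. At a Grassmann point this is also the Gram matrix of a block diagonal supermatrix. That supermatrix differs from the new $Y$ by an element of $G$, whose Berezinian is $\pm1$. Therefore
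$$
(\Ber Y)^2=\det(a-bd^{-1}c)/\det d .
$$
It follows that $(f^+f^-)^2=\Phi^2$. The bodies of $f^+f^-$ and $\Phi$ agree, so $f^+f^-=\Phi$. In particular, $\Phi\in M_0^\circ=P^\circ$.

Let us check $(*)$. If $\mu/\nu$ is not a horizontal domino, any step $\rho\to\nu$ will do, by Lemma 1.7 c). If it is one, then $\mu\notin\Sigma_1$ forces it to occupy columns $m+1$ and $m+2$ of row $n+1$. In this case $\nu_n\geq m+3$, and we obtain $\rho$ by removing the last domino of row $n$. That domino starts in column $m+2$ or further right. So $\mu/\rho$ is neither a row nor a square, and Lemma 1.7 c) applies again.

Now use Theorem 2.4. The polynomial $\Phi$ has degree $n(m+1)\geq3$ in the scalar products. The inequality in part b) reads $2n(m+1)+2>(n+1)(m+2)$, which holds for $n\geq2$.
\end{proof}

\section*{\S 5. The invariants of $\fspe(V)$}

Let $m=n$, and let the nonzero values of the form on the basis be $(e_s,e_{\bar s})=(e_{\bar s},e_s)=1$. For a given $k$ put $i=(k+1)_+$ and $j=(k+1)_-$, so that $i-j=k+1$. The proof of the following lemma uses the arguments of \cite[5.2 and 6.1]{S3}.

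\begin{stm}{5.1}{Lemma} For $k\neq0$ we have $M_k=\bigoplus_\alpha W^{[\alpha+i,\,\alpha+j]}$, where $\alpha$ runs over the partitions with at most $n$ parts.
\end{stm}

\begin{proof} First let $\dim W=(n-1|n-1)$. At a Grassmann point with invertible Gram matrix, the orthogonal complement of the vectors $v_s$ is free of rank $(1|1)$. It has a basis $u,\bar u$ with $(u,\bar u)=1$. Here $(\bar u,\bar u)=0$ automatically, and adding an odd multiple of $\bar u$ to $u$ makes $(u,u)=0$. The transformation $u\mapsto zu$, $\bar u\mapsto z^{-1}\bar u$, $v_s\mapsto v_s$ belongs to $G$, and $\chi$ takes the value $z$ on it. Hence $M_k=0$ for this $W$. Consequently every shape of $M_k$ satisfies $\lambda_n\geq n$, that is, has the form $[\alpha,\beta]$.

Write $V^{*[\alpha,\beta]}=N=N_0\oplus\dots\oplus N_{n^2}$, where the tensors in $N_s$ have $|\beta|+s$ odd factors. We have $\fg_\od=\fg_+\oplus\fg_-$, where $\fg_+$ raises $s$ and has dimension $h=\frac12n(n+1)$, while $\fg_-$ lowers $s$ and has dimension $n^2-h$. Let $X_+$ span $\Lambda^h(\fg_+)$. By 1.4, $N$ is free over $\Lambda(\fg_+)$ and over $\Lambda(\fg_-)$. So $N^{\fg_+}=X_+N\subset N_{\geq h}$ and $N^{\fg_-}\subset N_{\leq h}$. Thus each $\fg$-invariant equals $X_+v$ for a unique $v\in N_0$, and this $v$ is $\fsl(V_\ev)$-invariant.

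Conversely, let $v\in N_0$ be $\fsl(V_\ev)$-invariant. Since $\fg_-v=0$, the formula $\xi\mapsto\xi X_+v$ defines an $\fsl(V_\ev)$-map from $\fg_-$ to $\Lambda^{h-1}(\fg_+)v$. For $v\neq0$ the target is irreducible of dimension $h>\dim\fg_-$. So the map is zero, and $X_+v$ is $\fg$-invariant.

As $V_\od$ is dual to $V_\ev$, the module $N_0$ contains an $\fsl(V_\ev)$-invariant exactly when all the differences $\alpha_s-\beta_s$ equal one integer $l$. The invariant is then unique up to a scalar. The substitution $Y\mapsto\diag(z1_n,z^{-1}1_n)Y$ multiplies $X_+v$ by $z$ to the power
$$
(|\alpha|+n^2-h)-(|\beta|+h)=n(l-1).
$$
Hence $l=k+1$.
\end{proof}

Thus (2.1) holds. The brick belonging to the box $(s,u)$ of $\alpha$ consists of the boxes $(s,n+i+u)$ and $(n+j+u,s)$. The sum of its contents is $k+1$. The shape of $F_k$ is the rectangle with $p=n+j$ rows and $q=n+i$ columns, and
$$
L_k=W^{(q+2,\,q^{p-1})}\oplus W^{(q^p,\,2)},\eqno{(5.1)}
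$$
where the second summand is omitted if $q=1$.

\ssec{5.2} For $\dim W=(n|n)$ set $a_{su}=(v_s,v_{\bar u})$, $b_{su}=(v_s,v_u)$ and $c_{su}=(v_{\bar s},v_{\bar u})$. The matrix $a$ is even, $b$ is odd and symmetric, and $c$ is odd and skew-symmetric. Put
$$
\Delta=\det a,\qquad\delta(b)=\prod_{s\leq u}b_{su},\qquad\delta(c)=\prod_{s<u}c_{su}.
$$
Let $t_1$ be the square root of $\Delta\Ber Y$ with body $\det Y_{00}$. As in 3.1, put $t_{-1}=\Delta/t_1$ and $t_k=t_1^{k_+}t_{-1}^{k_-}$. Set
$$
f_k^+=\delta(b)\,t_1^{-1}\,t_{k+1},\qquad f_k^-=\delta(c)\,t_{-1}\,t_{k+1}.
$$

\begin{stm}{5.3}{Theorem} For $k\neq0$ the functions $f_k^\pm$ are polynomials and lie in $F_k^\circ$. For all $W$, the ideal of relations between the scalar products and the elements of the $F_k$ is generated by

{\em i)} $L_0$;\quad {\em ii)} the spaces $(5.1)$ for $k\neq0$;\quad {\em iii)} $S^2(F)^\times$;

{\em iv)} the polarizations of the relations
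$$
f_k^+f_l^-=\Delta^{(1+|k+1|+|l+1|-|k+l+1|)/2}\,f_{k+l}^+\,\delta(c),\qquad k,l\neq0.\eqno{(5.2)}
$$
If $n\geq2$, the generators are minimal and $I/\fm I\simeq\bigoplus_{k\in\Zee}L_k\oplus S^2(F)$.
\end{stm}

\begin{proof} Comparing squares and bodies, we see that $t_1$ transforms by $\chi$. So $f_k^\pm$ transforms by $\chi^k$. Substitute $Y\pi$ for $Y$. If $\pi\in B_+$, then $\delta(b)$ is multiplied by $(\det\pi_{00})^{n+1}$. If $\pi\in B_-$, then $\delta(c)$ is multiplied by $(\det\pi_{11})^{n-1}$. Modulo the entries of $b$ in the first case, and of $c$ in the second, $a$ becomes $\pi_{00}^ta\pi_{11}$, so that $t_1$ and $t_{-1}$ are multiplied by $\det\pi_{00}$ and $\det\pi_{11}$. Therefore $f_k^\pm$ has type $(i,j)^\pm$, and Lemma 1.5 applies as before. Identity (5.2) is obtained by expressing $t_{-1}t_{k+1}t_{l+1}$ through $t_{k+l+1}$ and $\Delta$. Again $f_0^+=\delta(b)\in P^\circ$.

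Let us check $(*)$. Choose any step $\rho\to\nu$ and suppose that $H_\nu$ contains a nonzero symmetric vector. By Lemma 1.7 d), the contents of the two boxes of $\mu/\nu$ add up to $i-j$, and these boxes do not form a vertical domino.

A box of $\mu/\nu$ in the first $n$ rows has content at least $i+1$. A box in the first $n$ columns has content at most $-j-1$. If exactly one box is of neither kind, it is $(n+1,n+1)$, of content $0$, and the sum cannot be $i-j$. If both are of neither kind, they are $(n+1,n+1)$ and $(n+1,n+2)$, which gives the excluded value $k=0$. Two boxes of the same kind also give a wrong sum.

So one box lies in a row $s\leq n$ and the other in a column $u\leq n$. For $\nu=[\alpha+i,\alpha+j]$ the sum of their contents is $i-j+(\alpha_s-s)-(\alpha_u-u)$. Hence $s=u$ and $\mu\in\Sigma_k$. This proves $(*)$.

Now use Theorem 2.4. If $n\geq2$, then $\delta(c)\in\fm$, so the right side of (5.2) lies in $\fm^2$. Moreover,
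$$
\deg F_k+\deg F_{-k}+2=2n^2+2n|k|+2>(n+1)(n+2)=\deg L_0,
$$
so part b) applies as well.
\end{proof}

\begin{stm}{5.4}{Corollary} For $n\geq2$ the algebra $\fA^{\fspe(V)}$ is finitely generated if and only if $\dim W_\ev<n$ and $\dim W_\od<n$.
\end{stm}

\begin{proof} This is the condition for all but finitely many $F_k$ to vanish.
\end{proof}

\section*{\S 6. The invariants of $\fsq(V)$}

Let $m=n$. We identify the points of the queer supergroup $Q(V)$ with the invertible $n\times n$ matrices whose entries are arbitrary, not necessarily homogeneous, elements of a supercommutative algebra. The queer trace $\qtr$ is the odd part of the trace. The queer determinant $\qet$ is the homomorphism to the odd additive line with differential $\qtr$, and $\fsq(V)$ is the Lie superalgebra of its kernel.

Since $\Pi V\simeq V$, the parities of the vectors and covectors play no role. So $\fA$ is now the algebra of polynomials in the even and odd parts of the entries of a $p\times n$ matrix $X$ and an $n\times q$ matrix $Y$. The scalar products are the even and odd parts of the entries of $Z=XY$. Let $E$ be the span of their symbols, and put $P=S(E)$, $M_0=\fA^{\fq(V)}$ and $R=\fA^{\fsq(V)}$.

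We use the following known facts \cite{S1, S2, CW, NSS}. Polynomial $\fq(p)\oplus\fq(q)$-modules are completely reducible, and their shapes are pairs of strict partitions. The conventions of 1.2 apply, with ``admissible'' meaning at most $n$ parts and $N^\circ$ the value at $p=q=n$. We have $P=\bigoplus P_\lambda$, where $P_\lambda$ is irreducible of shape $(\lambda,\lambda)$. It is nonzero exactly when the number of parts $\ell(\lambda)$ is at most $\min(p,q)$. Let $\kappa=(n,\dots,2,1)$, $\kappa^+=(n+1,\dots,2,1)$ and $d=|\kappa|$. The ideals generated by $P_\kappa$ and $P_{\kappa^+}$ are
$$
J=\bigoplus_{\ell(\lambda)\geq n}P_\lambda,\qquad J^+=\bigoplus_{\ell(\lambda)>n}P_\lambda,
$$
and $M_0=P/J^+$.

The supergroup acts on $R$ through $\qet$. Hence the formula
$$
f(Xg,g^{-1}Y)=f(X,Y)+(\partial f)(X,Y)\cdot\qet g
$$
defines a natural $P$-linear map $\partial:R\to M_0$ with kernel $M_0$.

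\begin{stm}{6.1}{Lemma} The image of $\partial$ is $J/J^+$. For $p=q=n$ and every $h\in P_\kappa^\circ$, the function $h\cdot\qet X$ lies in $R^\circ$, and $\partial(h\cdot\qet X)=h$.
\end{stm}

\begin{proof} Let $p=q=n-1$. A point with invertible $Z$ can be moved by $Q(V)$ to $X=(Z,0)$, $Y=(1,0)^t$. This point is fixed by $\diag(1,\dots,1,1+\theta)$ for any odd $\theta$, and $\qet$ of this matrix is $\theta$. So $\partial=0$ for these $p,q$. Hence in general the image lies in $J/J^+$.

Let $p=q=n$ and, following \cite{S2}, consider $h_0=\prod_{s=1}^n\qtr Z^s$. For $Z=\diag(z_i+\zeta_i)$ we have
$$
h_0=\pm n!\prod_{i<j}(z_i-z_j)\prod_i\zeta_i,\qquad\qet Z=\sum_i\zeta_i/z_i .
$$
A matrix whose body has distinct eigenvalues is conjugate to a diagonal one. So $h_0\neq0$, while $h_0\qet Z=0$ identically. That is, $h_0\qet X=-h_0\qet Y$. The denominator on the left involves only the even coordinates of $X$, and that on the right only those of $Y$. Therefore $h_0\qet X$ is a polynomial. It lies in $R^\circ$ and is mapped by $\partial$ to $h_0$.

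Thus $h_0$ is an element of $J^\circ$ of degree $d$ in the scalar products, so $h_0\in P_\kappa^\circ$. The image of $\partial$ therefore contains $P_\kappa$ and equals $J/J^+$. Finally, the operators of $\fq(p)\oplus\fq(q)$ take $\qet X$ to constants. So the $h$ for which $h\qet X$ is a polynomial form a nonzero submodule of the irreducible module $P_\kappa^\circ$.
\end{proof}

\begin{stm}{6.2}{Lemma} The kernel of $P\otimes P_\kappa\to J$ is generated over $P$ by its intersection with $E\otimes P_\kappa$.
\end{stm}

\begin{proof} Let $H_N$ be the Sergeev algebra, the semidirect product of $\Cee[\fS_N]$ with the Clifford algebra on odd generators $\gamma_1,\dots,\gamma_N$. It is semisimple. Taking the multilinear part for $p=q=N$ is an equivalence from natural spaces of bidegree $(N,N)$ to $H_N$-bimodules. It takes $S^N(E)$ to $H_N$, the $P_\lambda$ to the simple blocks, and tensor products to induced bimodules \cite{S1, CW}.

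Let $N>d$ and $H=H_N$. Let $H'\subset H$ be the subalgebra on the indices $d+1,\dots,N$, and let $e$ be the unit of the block $\kappa$ of $H_d$. The map in the lemma becomes the multiplication
$$
He\otimes_{H_dH'}eH\tto HeH .
$$
For $N=d+1$ its kernel contains $y\otimes e-e\otimes y$ for all $y\in eH_{d+1}e$. Modulo the consequences of these relations, the left side is a quotient of $He\otimes_BeH$, where $B\subset eHe$ is generated by $eH_{d+1}e$ and $eH'$. By semisimplicity $He\otimes_{eHe}eH\simeq HeH$, so it suffices to prove $B=eHe$.

Let $C$ be the supercentralizer of $H_d$ in $H$. Since $eH_d$ is a central simple superalgebra, $eHe$ is the product of $eH_d$ and its supercentralizer $eC$. It is therefore enough to show that $C$ is generated by $H'$ and $C\cap H_{d+1}$. This is the analog of Olshanski's centralizer theorem for symmetric groups (see \cite{OV}), and we use the usual filtration argument.

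The group of signed permutations of $\{1,\dots,d\}$ acts on $H$ by automorphisms. Permutations act by conjugation, and the $i$-th sign acts by $u\mapsto(-1)^{p(u)}\gamma_iu\gamma_i^{-1}$. The fixed subalgebra is $C$. Let $u\mapsto\bar u$ denote averaging over this group.

Define the {\it support} of a monomial $u=\gamma_1^{\epsilon_1}\cdots\gamma_N^{\epsilon_N}\tau$ as the set of $i\leq d$ with $\epsilon_i=1$ or $\tau(i)\neq i$. If $\tau(i)=j>d$ for some $i\leq d$, then $u=\pm\gamma_j^{\epsilon_j}(ij)u'$, where the support of $u'$ lies in that of $u$ and omits $i$. If there is no such $i$, then $u\in H_dH'$. So $u=\pm u_1\cdots u_s$, where the factors are monomials with disjoint supports, and each lies in $H_d$, lies in $H'$, or is a transposition $(ij)$ with $i\leq d<j$. Every $\bar u_l$ belongs to the algebra generated by $H'$ and $C\cap H_{d+1}$, because $(ij)$ is conjugate to $(i,d+1)$ by a permutation in $H'$.

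Expand the product $\bar u_1\cdots\bar u_s$. The terms in which the translated supports remain disjoint add up to a nonzero multiple of $\bar u$. The other terms have smaller support. Their sum lies in $C$, so it is a combination of averages of monomials with smaller support. Induction on the size of the support completes the proof.
\end{proof}

Choose a natural complement $F$ to $S^d(E)$ in the component of $R$ of bidegree $(d,d)$. By Lemma 6.1, $\partial$ maps $F$ isomorphically onto $P_\kappa$. For $h\in P_\kappa^\circ$ let $[h]\in(S^d(E)\oplus F)^\circ$ be the element equal to $h\cdot\qet X$.

\begin{stm}{6.3}{Theorem} For all $p$ and $q$, the algebra $\fA^{\fsq(V)}$ is minimally generated by $E\oplus F$; in particular, it is finitely generated. The ideal of relations in $P\otimes S(F)$ is generated by

{\em i)} $P_{\kappa^+}$;

{\em ii)} the polarizations of $\sum z_i[h_i]$, where $z_i\in E^\circ$, $h_i\in P_\kappa^\circ$ and $\sum z_ih_i=0$;

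{\em iii)} $(S^{n+1}(E)\otimes F)^\times$ and $S^2(F)^\times$;

{\em iv)} the polarizations of $[h][h']$, where $h,h'\in P_\kappa^\circ$.
\end{stm}

\begin{proof} All of these are relations; for iv) use $(\qet X)^2=0$. The relations iv) and $S^2(F)^\times$ together project onto $S^2(F)$. As in Theorem 2.4, they reduce every element of $P\otimes S(F)$ to $P\oplus(P\otimes F)$.

Let $N$ be the quotient of the $P$-module $P\oplus(P\otimes F)$ by i), ii) and the first space in iii). We must show that $N\to R$ is bijective. By i), the image $N_0$ of $P$ in $N$ maps isomorphically onto $M_0$.

Identify $F$ with $P_\kappa$ by means of $\partial$. The only strict partition obtained by adding a box to $\kappa$ is $(n+1,n-1,\dots,1)$, so all components of $E\otimes F$ are admissible. Modulo $P$, the relations ii) therefore span the whole kernel of $E\otimes P_\kappa\to J$. By Lemma 6.2, the quotient of $P\otimes F$ by these relations is $J$. Since $|\kappa^+|=d+n+1$, the image of $(S^{n+1}(E)\otimes F)^\times$ in $J$ is $P_{\kappa^+}$. Hence $N/N_0=J/J^+$, and this is $R/M_0$ by Lemma 6.1. So $N=R$.

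All the listed relations lie in the square of the ideal generated by $E\oplus F$, so the generators are minimal.
\end{proof}

\ssec{6.4. Remark} For $\fsq(V)$, and for $\fosp(V)$ and $\fspe(V)$ with $n=1$, the relations given above are complete, but we have not determined the space of minimal relations.

\end{document}
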